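# Sharp Asymptotics of ABC Estimators for Hidden Markov Models without Strong Mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the approximate Bayesian computation (ABC) maximum likelihood estimator for hidden Markov models whose hidden chain is geometrically ergodic on a general state space. Earlier results on its bias require a compact state space and a transition density bounded away from zero. For smooth observation densities we show that, as the sample size $n\to\infty$ and the tolerance $\epsilon\to0$ at any relative speed, the estimator differs from the exact maximum likelihood estimator by $\epsilon^2b+o_P(n^{-1/2}+\epsilon^2)$, with $b$ explicit. We also prove that the exact estimator is asymptotically normal in this generality, and that noisy ABC is efficient however slowly $\epsilon\to0$.

## 1. Introduction

A hidden Markov model (HMM) describes data $Y_1,Y_2,\dots$ as noisy observations of an unobserved Markov chain. Given a family of HMMs indexed by $\theta$ in a compact set $\Theta\subset\mathbb R^d$, one wishes to recover the value $\theta^*$ that produced the data. The natural tool is the maximum likelihood estimator (MLE). In many models, however, the observation density can be sampled but not evaluated. Approximate Bayesian computation (ABC), in the form given by Jasra et al. (2012), then replaces the likelihood of $y_1,\dots,y_n$ by
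$$P_\theta(|Y_1-y_1|\le\epsilon,\dots,|Y_n-y_n|\le\epsilon).\tag{1}$$
A maximiser $\hat\theta_n^\epsilon$ of (1) is called the ABC MLE.

Dean, Singh, Jasra and Peters (2011) observed that (1) is proportional to the likelihood of a perturbed HMM. They proved that the asymptotic bias of $\hat\theta^\epsilon_n$ is $O(\epsilon)$ under Lipschitz conditions, and that a noisy variant is consistent and asymptotically normal. Dean and Singh (2011) proved asymptotic normality about a biased limit for small fixed $\epsilon$. They also gave sharp rates for the bias, namely $\epsilon$ in general and $\epsilon^2$ for smooth Lebesgue densities. As far as we know these are the best results to date; see also Ehrlich, Jasra and Kantas (2012).

These works assume a compact state space and a transition density bounded above and away from zero. This *strong mixing* condition makes the filter forget its starting point at a uniform exponential rate, and the proofs depend on that rate. It excludes stochastic volatility and linear Gaussian models. Dean et al. pose the weakening of their assumptions as an open problem.

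The difficulty is already present when $\epsilon=0$. Douc et al. (2011) proved consistency of the MLE for geometrically ergodic chains, and Douc and Moulines (2012) treated consistency under misspecification. But the standard proofs of asymptotic normality (Bickel, Ritov and Rydén, 1998; Jensen and Petersen, 1999; Douc, Moulines and Rydén, 2004) use strong mixing. Fuh (2006) and Huang, Li and Yao (2026) approach wider classes of models through the ergodicity of a function-valued augmentation of the chain; on the former see Jensen (2010).

### 1.1. Contribution and Structure

We replace strong mixing by geometric ergodicity and moment conditions. Our main result, Theorem 2, is that for smooth observation densities and every sequence $\epsilon=\epsilon_n\to0$,
$$\hat\theta_n^{\epsilon}=\hat\theta_n^0+\epsilon^2b+o_P(n^{-1/2}+\epsilon^2),\tag{2}$$
where $\hat\theta^0_n$ is the exact MLE. The exponent 2 was known under strong mixing when $n\to\infty$ first. What is new is the class of models and the joint limit, which shows that $\epsilon=o(n^{-1/4})$ is the exact condition for efficiency when $b\ne0$.

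Theorem 1 shows that $\hat\theta^0_n$ is asymptotically normal and efficient. We know of no earlier proof under our assumptions. Theorem 3 extends the $O(\epsilon)$ bound of Dean et al., for an arbitrary dominating measure, to the same class of hidden chains. Theorem 4 treats noisy ABC.

No rate of filter forgetting is used. We bound the likelihood from below by revealing the hidden state at every $L$-th time, and from above by tests built from blocks of observations. The qualitative stability theorem of van Handel (2009) implies that the two bounds meet as $L\to\infty$.

Several ingredients are borrowed. The use of exponentially powerful tests follows Douc et al. (2011). Passing local asymptotic normality from complete to incomplete data goes back to Le Cam and Yang (1988) and, for finite HMMs, Bickel and Ritov (1996). Revealing hidden states is the device behind the entropy bounds of Birch (1962). Suprema over $\theta$ are controlled in the manner of Ibragimov and Has'minskii (1981).

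Section 2 gives the assumptions. Sections 3 and 4 treat the standard and noisy estimators, Section 5 gives examples and Section 6 a summary. The lemmas are proved in two appendices.

## 2. Notation and Assumptions

### 2.1. Notation and Main Assumptions

The hidden chain $\{X_k\}_{k\ge0}$ takes values in a Polish space. It has a fixed initial law $\pi_0$ and kernel $Q_\theta(x,dx')=q_\theta(x,x')\mu(x,dx')$, where the reference kernel $\mu$ does not depend on $\theta$. Given the chain, the $Y_k$ are independent, with densities $g_\theta(\cdot|X_k)$ with respect to a $\sigma$-finite measure $\nu$ on a Borel set $\mathcal Y\subset\mathbb R^m$. The model is defined for $\theta$ in an open set $\Theta'\supset\Theta$.

Let $\phi$ be a bounded, radially non-increasing probability density on $\mathbb R^m$ with finite fourth moment and covariance $\kappa\,\mathrm{Id}$. The uniform density on the unit ball and the Gaussian density are examples. Let $Z_k$ be i.i.d. with density $\phi$, independent of the HMM, and put $Y_k^\epsilon=Y_k+\epsilon Z_k$.

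We write $P_\theta$, $P^x_\theta$ and $\bar P_\theta$ for the laws under which $X_0\sim\pi_0$, $X_0=x$ and $X_0\sim\pi_\theta$, the invariant distribution. The subscript $\theta^*$ is usually omitted. Thus the data have law $P$, and $\|\cdot\|_2$ is the norm of $L^2(\bar P)$. For a signed measure $\sigma$ put $\|\sigma\|_V=\sup_{|f|\le V}|\sigma f|$ and $\|\sigma\|=\sup_{|f|\le1}|\sigma f|$. The symbol $\nabla$ is the gradient in $\theta$.

For a block length $L$ we put $B=\lfloor n/L\rfloor$. A *block function* is a function $\psi$ of $(X_{0:L},Y_{1:L},Z_{1:L})$, and $\psi^{(i)}$ is its value after a time shift by $(i-1)L$. Positive constants $c,C$ may change from line to line. They never depend on $n,\theta,\epsilon$ or $x$.

### 2.2. Particular Assumptions

**(A1)** $\theta^*$ is interior to $\Theta$. For $\theta\in\Theta\setminus\{\theta^*\}$, the laws of $Y_{1:\infty}$ under $\bar P_\theta$ and $\bar P$ differ.

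**(A2)** There are a finite function $V\ge1$ with $\pi_0(V)<\infty$, and $\rho<1$, such that $\|Q_\theta^k(x,\cdot)-\pi_\theta\|_V\le C\rho^kV(x)$ for all $k\ge0$, $x$ and $\theta\in\Theta'$.

**(A3)** $q_\theta$ and $g_\theta$ are strictly positive and continuously differentiable in $\theta$. For some $\tau>\max(d,2)$ and all $x$ and $\theta\in\Theta'$,
$$\int|\nabla\log q_\theta(x,x')|^\tau Q_\theta(x,dx')+\int|\nabla\log g_\theta(y|x)|^\tau g_\theta(y|x)\nu(dy)\le CV(x).$$

Assumptions (A2) and (A3) are in force throughout. The next two are alternatives, used only where stated.

**(A4)** $\nu$ is Lebesgue measure on $\mathbb R^m$, and $g=g_{\theta^*}$ is twice continuously differentiable in $y$. For some ball $G$ centred at $\theta^*$, put $\Gamma=\sup_{\theta\in G}\big(|\nabla\log q_\theta(X_0,X_1)|+|\nabla\log g_\theta(Y_1|X_1)|\big)$. Then
$$\bar E\big[\Gamma^2+|\nabla_y\log g(Y_1|X_1)|^4+|\nabla_y^2\log g(Y_1|X_1)|^2\big]<\infty .$$

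**(A5)** $\phi$ is uniform on the unit ball. The functions $\log g_\theta(y|x)$ and $\nabla\log g_\theta(y|x)$ are Lipschitz in $y\in\mathcal Y$, uniformly in $x$ and $\theta$.

**Remark 1.** Assumption (A2) follows from drift and minorisation conditions that are uniform in $\theta$ (Meyn and Tweedie, 1994). The hypotheses of Theorem 3 of Dean et al. imply (A1)–(A3) and (A5), with $V\equiv1$, on a small ball about $\theta^*$. Their Theorem 2 reduces the problem to that ball. The moment conditions of Dean and Singh have a different form, and we do not claim that they imply ours.

**Remark 2.** Under (A2) and (A3), the laws of $Y_{1:\infty}$ for different initial distributions are equivalent (van Handel, 2009, Lemma 3.7). So the expansions and almost sure bounds below remain valid if the data were not started from $\pi_0$.

## 3. Approximate Bayesian Computation

### 3.1. Estimation Procedure

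For $\epsilon>0$ let $\phi_\epsilon(z)=\epsilon^{-m}\phi(z/\epsilon)$ and
$$g_\theta^\epsilon(y|x)=\int\phi_\epsilon(y-y')g_\theta(y'|x)\,\nu(dy').\tag{3}$$
This is the Lebesgue density of $Y_k^\epsilon$ given $X_k=x$. Put $g^0_\theta=g_\theta$ and $f_\theta^\epsilon(x,x',y)=q_\theta(x,x')g^\epsilon_\theta(y|x')$. Let $p_\theta^\epsilon$ be the density of $Y^\epsilon_{1:n}$ under $P_\theta$. We drop the superscript $\epsilon=0$ from densities. When $\phi$ is uniform on the unit ball, $p_\theta^\epsilon(y_{1:n})$ is a constant multiple of (1).

**Procedure 1 (ABC MLE).** Let $\hat\theta_n^\epsilon$ be a measurable maximiser of $p_\theta^\epsilon(Y_{1:n})$ over $\Theta$.

The criterion is continuous in $\theta$. This follows from Scheffé's lemma if $\epsilon>0$, and holds almost surely by Lemma 6(d) if $\epsilon=0$.

### 3.2. Theoretical Results

Define
$$h_k=\nabla\log f_{\theta^*}(X_{k-1},X_k,Y_k),\qquad t_k=\frac\kappa2\,\frac{\operatorname{tr}\nabla_y^2g(Y_k|X_k)}{g(Y_k|X_k)}.\tag{4}$$
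Under (A4) we treat $\epsilon^2$ as an extra parameter and put $\vartheta=(\theta,\epsilon^2)$, $\vartheta^*=(\theta^*,0)$ and $s_k=(h_k,t_k)$. Without (A4) the last coordinate is deleted, so that $\vartheta=\theta$, $s_k=h_k$, and statements about $\vartheta$ refer to $\epsilon=0$. Let
$$S_n=\sum_{k=1}^ns_k,\qquad U_n=\bar E[S_n|X_0,Y_{1:n},X_n],\qquad\mathcal I_n=n^{-1}\bar E[U_nU_n^T].$$

The first lemma says that revealing the two end states adds a negligible amount of information.

**Lemma 1.** *We have $\|U_n-\bar E[S_n|Y_{1:n}]\|_2=o(\sqrt n)$. The matrices $\mathcal I_n$ and $n^{-1}\operatorname{Var}\bar E[S_n|Y_{1:n}]$ converge to a common limit $\mathcal I$.*

The upper left $d\times d$ block $I$ of $\mathcal I$ is the asymptotic Fisher information. Under (A4), let $J\in\mathbb R^d$ be the off-diagonal block. When $I$ is invertible, put
$$b=-I^{-1}J.$$
Finally let $\Delta_n=n^{-1/2}E[h_1+\dots+h_n|Y_{1:n}]$, the normalised score of the observations.

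**Theorem 1.** *Assume (A1)–(A3) and that $I$ is invertible. Then $\Delta_n\Rightarrow N(0,I)$ and*
$$\sqrt n(\hat\theta_n^0-\theta^*)=I^{-1}\Delta_n+o_P(1).$$

**Theorem 2.** *Assume (A1)–(A4) and that $I$ is invertible.*

1. *The expansion (2) holds for every sequence $\epsilon_n\to0$.*
2. *For every $\gamma>0$ there is $\epsilon_\gamma>0$ such that, for each fixed $0<\epsilon\le\epsilon_\gamma$,*
$$\limsup_{n\to\infty}|\hat\theta_n^\epsilon-\theta^*-\epsilon^2b|\le\gamma\epsilon^2\quad\text{almost surely.}$$

**Remark 3.** If $\sqrt n\epsilon_n^2\to v<\infty$, it follows that $\sqrt n(\hat\theta_n^{\epsilon_n}-\theta^*)\Rightarrow N(vb,I^{-1})$. The extrapolated estimator $(4\hat\theta_n^{\epsilon_n}-\hat\theta_n^{2\epsilon_n})/3$ has limit $N(0,I^{-1})$ for every such $v$.

The proofs work with a likelihood ratio $R_n(\theta)$, which equals the criterion being maximised times a factor free of $\theta$. There are three settings.

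- **(N)** $\epsilon\ge0$ and $R_n(\theta)=p_\theta^\epsilon(Y^\epsilon_{1:n})/p_{\theta^*}^\epsilon(Y^\epsilon_{1:n})$. For $\epsilon=0$ this is exact maximum likelihood.
- **(S)** $\nu$ is Lebesgue measure on $\mathbb R^m$ and $R_n(\theta)=p_\theta^\epsilon(Y_{1:n})/p_{\theta^*}(Y_{1:n})$.
- **(L)** (A5) holds and $R_n(\theta)=E_\theta[e^{\Psi_n(\theta)}|Y_{1:n}]\,p_\theta(Y_{1:n})/p_{\theta^*}(Y_{1:n})$. Here, with $B_y^\epsilon$ the closed ball of radius $\epsilon$ about $y$,
$$\varrho_\theta(x,y)=\log\frac{\int_{B_y^\epsilon}g_\theta(y'|x)\nu(dy')}{\nu(B_y^\epsilon)\,g_\theta(y|x)},\qquad\Psi_n(\theta)=\sum_{k=1}^n\varrho_\theta(X_k,Y_k)-n\bar E\varrho_{\theta^*}(X_1,Y_1).$$

We need three lemmas, which are proved in Appendix B. The first localises the estimator.

**Lemma 2.** *Assume (A1) and that $I$ is invertible. There are $C_1$ and $\epsilon_0>0$ such that, for all $n$ and $\epsilon\le\epsilon_0$,*
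$$P\Big(\sup_{\theta\in\Theta,\ |\theta-\theta^*|\ge r}R_n(\theta)\ge e^{-cnr^2}\Big)\le Ce^{-cnr^2}.\tag{5}$$
*This holds for all $r>0$ in (N), for $r\ge C_1\epsilon^2$ in (S), and for $r\ge C_1\epsilon$ in (L).*

The second covers the regime in which the bias is at most of order $n^{-1/2}$.

**Lemma 3.** *Consider either (N) with $\epsilon_n\to0$ and $vJ:=0$, or (S) with (A4) and $\sqrt n\epsilon_n^2\to v<\infty$. Then $\Delta_n\Rightarrow N(0,I)$ and $\log R_n(\theta^*)=O_P(1)$. Uniformly for $u$ in compact sets,*
$$\log\frac{R_n(\theta^*+u/\sqrt n)}{R_n(\theta^*)}=u^T(\Delta_n-vJ)-\tfrac12u^TIu+o_P(1).\tag{6}$$

The third covers the regime in which the bias dominates. Put
$$\Phi(u)=\tfrac12(u,1)^T\mathcal I(u,1)=\Phi(b)+\tfrac12(u-b)^TI(u-b).$$

**Lemma 4.** *Consider (S) under the hypotheses of Theorem 2. For each $\gamma>0$ there are $\zeta,\epsilon_\gamma,c,C>0$ such that, for all $n$ and $\epsilon\le\epsilon_\gamma$,*
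$$P\Big(\sup_{\theta\in\Theta,\ |\theta-\theta^*-\epsilon^2b|\ge\gamma\epsilon^2}R_n(\theta)\ge e^{-n\epsilon^4(\Phi(b)+\zeta)}\Big)\le Ce^{-cn\epsilon^4}.\tag{7}$$
*Moreover, the inequality $R_n(\theta^*+\epsilon^2b)>e^{-n\epsilon^4(\Phi(b)+\zeta)}$ holds with probability tending to one if $\epsilon\to0$ and $n\epsilon^4\to\infty$. For fixed $0<\epsilon\le\epsilon_\gamma$ it holds for all large $n$, almost surely.*

*Proof of Theorems 1 and 2.* In either situation of Lemma 3, let $\hat u_n$ maximise $R_n(\theta^*+u/\sqrt n)$. Since $\log R_n(\theta^*)=O_P(1)$, applying (5) with $r$ a large multiple of $n^{-1/2}$ shows that $\hat u_n$ is tight. Then (6) gives
$$\hat u_n=I^{-1}(\Delta_n-vJ)+o_P(1).\tag{8}$$
In (N) with $\epsilon=0$ this is Theorem 1. In (S) it is (2) when $\sqrt n\epsilon_n^2$ has a finite limit.

If $\sqrt n\epsilon_n^2\to\infty$, Lemma 4 gives $\hat\theta_n^{\epsilon_n}=\theta^*+\epsilon_n^2b+o_P(\epsilon_n^2)$. This is again (2), because $\hat\theta_n^0-\theta^*=O_P(n^{-1/2})$. Every subsequence has a further subsequence of one of these two types, which proves part 1 of Theorem 2. Part 2 follows from Lemma 4 and the Borel–Cantelli lemma. ∎

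For $\epsilon=0$, (6) is local asymptotic normality. Hence $I^{-1}$ is the optimal asymptotic variance in the sense of Hájek and Le Cam.

The next result dispenses with (A4). When $\nu$ is Lebesgue measure, let $\mathcal K(\epsilon)=\bar E\log\big(g(Y_1|X_1)/g^\epsilon(Y_1|X_1)\big)$.

**Theorem 3.** *Assume (A1)–(A3) and that $I$ is invertible. Suppose that either*

- *(a) $\nu$ is Lebesgue measure on $\mathbb R^m$, and $e(\epsilon)=\epsilon^2+\mathcal K(\epsilon)^{1/2}$; or*
- *(b) (A5) holds, $\nu$ is arbitrary, and $e(\epsilon)=\epsilon$.*

*Then $\hat\theta_n^{\epsilon_n}-\theta^*=O_P(n^{-1/2}+e(\epsilon_n))$ whenever $\epsilon_n\to0$. For each small fixed $\epsilon$, $\limsup_n|\hat\theta_n^\epsilon-\theta^*|\le Ce(\epsilon)$ almost surely.*

*Proof.* If $R$ is a conditional expectation of a positive variable $R^+$, then $E[R^+/R]=1$. Hence
$$P(R\le e^{-z}R^+)\le e^{-z}.\tag{9}$$
We apply this to $R=R_n(\theta^*)$.

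In case (a), take $R^+=\prod_kg^\epsilon(Y_k|X_k)/g(Y_k|X_k)$. Since $\bar ER^+=1$, the negative part of $\log R^+$ has $\bar P$-mean at most $1+n\mathcal K(\epsilon)$. In case (b), take $R^+=e^{\Psi_n(\theta^*)}$. Since $|\varrho_\theta|\le C\epsilon$, Lemma 5 gives $\log R^+=O_P(\epsilon\sqrt n)$.

In both cases (9) and the transfer principle of Appendix A give $\log R_n(\theta^*)\ge-O_P(1+ne(\epsilon_n)^2)$. For fixed $\epsilon$, the ergodic theorem and (9) with $z=2\log n$ give $\liminf_n n^{-1}\log R_n(\theta^*)\ge-e(\epsilon)^2$ almost surely. Both claims follow on comparing these bounds with (5). ∎

**Remark 4.** Suppose that $\iint(\sqrt{g(y+z|x)}-\sqrt{g(y|x)})^2dy\,\pi(dx)\le C|z|^{2s}$ for some $s\in(0,1]$. Then $e(\epsilon)=O(\epsilon^s)$ in case (a). This is shown at the end of the proof of Lemma 7.

## 4. Noisy Approximate Bayesian Computation

### 4.1. Estimation Procedure

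The noisy estimator of Dean et al., which follows an idea of Fearnhead and Prangle (2012), perturbs the data in the same way as the model.

**Procedure 2 (Noisy ABC MLE).** Let $\tilde\theta_n^\epsilon$ be a measurable maximiser of $p_\theta^\epsilon(Y^\epsilon_{1:n})$ over $\Theta$.

### 4.2. Theoretical Results

The perturbed HMM satisfies (A2) and, by Lemma 6(a), also (A3). Lemma 1 therefore defines its Fisher information $I^\epsilon$. The following theorem needs no smoothness in $y$, and $\nu$ is arbitrary.

**Theorem 4.** *Assume (A1)–(A3) and that $I$ is invertible.*

1. *For every sequence $\epsilon_n\to0$, $\tilde\theta_n^{\epsilon_n}=\hat\theta_n^0+o_P(n^{-1/2})$.*
2. *$I^\epsilon\le I$, and $I^\epsilon\to I$ as $\epsilon\to0$. For each small fixed $\epsilon$, $\sqrt n(\tilde\theta_n^\epsilon-\theta^*)\Rightarrow N(0,(I^\epsilon)^{-1})$.*

*Proof.* Part 1 is (8) in setting (N).

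For part 2, take $s_k=h_k$. The complete-data score of the perturbed HMM is $\bar E[S_n|X_{0:n},Y^\epsilon_{1:n}]$, so $I^\epsilon=\lim n^{-1}\operatorname{Var}\bar E[S_n|Y^\epsilon_{1:n}]$. The variable $\bar E[S_n|Y^\epsilon_{1:n}]$ is the orthogonal projection of $\bar E[S_n|Y_{1:n}]$ onto the functions of $Y^\epsilon_{1:n}$. Hence $I-I^\epsilon\ge0$. With $M_n$ and $T_n^\epsilon$ as in Lemmas 8 and 9,
$$\operatorname{tr}(I-I^\epsilon)\le\limsup_n\|\bar E[M_n|Y_{1:n}]-T_n^\epsilon\|_2^2\le\big(2\eta+\sup_n\|T_n^\epsilon-T_n^0\|_2\big)^2 .$$
Letting $\epsilon\to0$ and then $\eta\to0$ gives $I^\epsilon\to I$. For small $\epsilon$ the perturbed HMM satisfies (A1) by Lemma 10, so Theorem 1 applies to it. ∎

## 5. Examples

We first record a test for the invertibility of $I$; compare Douc (2005) for the strongly mixing case. *Suppose that a bounded vector-valued function $\chi$ of finitely many observations satisfies $|\bar E_\theta\chi-\bar E\chi|\ge c|\theta-\theta^*|$ near $\theta^*$. Then $I$ is invertible.* Indeed, if $Iu=0$ with $u\ne0$, then (6) shows that the laws of $Y_{1:n}$ under $\theta^*$ and $\theta^*+Ku/\sqrt n$ merge in total variation for every $K$. But by Lemma 5, block averages of $\chi$ distinguish these laws when $K$ is large.

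**Example 1 (Stochastic volatility).** Let
$$X_k=\theta_1X_{k-1}+\theta_2\xi_k,\qquad Y_k=\theta_3e^{X_k/2}\eta_k,$$
with $\Theta$ compact in $(-1,1)\times(0,\infty)^2$ and $\theta^*$ interior. The $\xi_k$ are standard normal. The $\eta_k$ are standard normal or symmetric $\alpha$-stable with known $\alpha$, and have density $F$. Strong mixing fails for this model.

The usual drift and minorisation conditions give (A2) with $V(x)=1+x^4$, provided $\pi_0(V)<\infty$. In the stable case $|F^{(j)}(z)/F(z)|\le C(1+|z|)^{-j}$ for $j=1,2$ (Zolotarev, 1986). In the Gaussian case these ratios are polynomials. The $j$-th derivative of $\log g$ in $y$ is $(\theta_3e^{x/2})^{-j}(\log F)^{(j)}(\eta)$. Hence (A3) holds with $\tau=4$, and so does (A4).

The stationary characteristic function of $(\log Y_1^2,\log Y_2^2)$ at $(z,z')$ is
$$\exp\Big\{i(z+z')\log\theta_3^2-\frac{\theta_2^2(z^2+2\theta_1zz'+z'^2)}{2(1-\theta_1^2)}\Big\}$$
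times a known factor that does not vanish near the origin. For small $z\ne0$, its values at $(z,0)$ and $(z,z)$ determine $\theta$ smoothly. Thus (A1) holds and $I$ is invertible. Theorems 1, 2 and 4 all apply.

**Example 2 (The order $\epsilon^2$ is attained).** Suppose that Theorem 2 applies, that the observation noise is additive $N(0,\theta_d\,\mathrm{Id})$, and that $\theta_d$ appears nowhere else in the model. By the heat equation, $t_k$ is $\kappa$ times the last coordinate of $h_k$. Hence $b=(0,\dots,0,-\kappa)\neq0$.

**Example 3 (Positivity of $g$ cannot simply be dropped).** This is a variant of an example of Kaijser (1975). Let $\sigma_k$ be i.i.d. fair signs. Put $X_k=(\sigma_{k-1},\sigma_k)$ and $Y_k=(\sigma_{k-1}\sigma_k,W_k)$, where $W_k\sim N(\theta(1+\sigma_k),1)$. Take $\Theta=[-1,1]$ and $\theta^*=0$. All of (A1)–(A3) hold except $g>0$.

Put $N_1=n^{-1/2}\sum W_k$, $N_2=n^{-1/2}\sum\sigma_0\sigma_kW_k$ and $\bar\sigma=n^{-1}\sum\sigma_0\sigma_k$. Then
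$$\log R_n(u/\sqrt n)=uN_1-u^2+\log\cosh(uN_2-u^2\bar\sigma).$$
So $\Delta_n=N_1$ and $I=1$. If the expansion of Theorem 1 held, the likelihood equation would give $N_2\tanh(N_1N_2)-N_1\to0$ in probability. This is false, since $(N_1,N_2)$ converges in law to a standard normal pair.

## 6. Summary

For geometrically ergodic HMMs with positive, smooth observation densities, the ABC MLE equals the exact MLE plus $\epsilon^2b$ to leading order, whatever the relation between $n$ and $\epsilon$. The exact MLE is efficient, and so is the noisy ABC MLE with any vanishing tolerance.

Some conclusions known under strong mixing are not extended here. For fixed $\epsilon$ we locate the accumulation points of $\hat\theta_n^\epsilon$ to within $o(\epsilon^2)$, but we prove neither convergence nor a central limit theorem. We also obtain no rate for $I-I^\epsilon$. These questions appear to need quantitative filter stability.

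## Appendix A: Auxiliary Results

We begin with two consequences of (A2).

The first is a *transfer principle*. The laws of $(X_j,Y_j,Z_j)_{j\ge k}$ under $P$ and $\bar P$ merge in total variation as $k\to\infty$. So the ergodic theorem holds under $P$. Also, an estimate in probability for a sum over blocks may be proved under $\bar P$, provided that any fixed number of initial terms is negligible under both laws. For likelihood ratios this proviso holds because $f^\epsilon_\theta(x,\cdot)\to f(x,\cdot)$ in $L^1$, for every $x$, as $\vartheta\to\vartheta^*$. (Here $\nu$ is Lebesgue measure if $\epsilon>0$.)

Second, $\sup_\theta\pi_\theta(V)<\infty$ and $Q_\theta^kV\le CV$. For bounded $F$,
$$|Q_\theta^kF-\pi_\theta F|\le C\|F\|_\infty\min(1,\rho^kV)\le C\|F\|_\infty\rho^{k/2}V^{1/2}.\tag{10}$$
Hence block functions $\xi,\psi$ satisfy, under $\bar P_\theta$ and for $j\ge1$,
$$|\operatorname{Cov}(\xi^{(1)},\psi^{(1+j)})|\le C(\bar E_\theta|\xi|^2)^{1/2}\|\psi\|_\infty\,\rho^{(j-1)L/2}.\tag{11}$$

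The next lemma is an application of Nagaev's spectral method; see Hennion and Hervé (2001).

**Lemma 5.** *Fix $L$ and $a\in(0,1]$. There is $z_0>0$ such that every real block function with $\|\psi\|_\infty\le z_0$ satisfies*
$$E_\theta^x\big[e^{\sum_{i\le B}\psi^{(i)}}V(X_{BL})^a\big]\le CV(x)^a\exp\big\{B\big(\bar E_\theta\psi+\tfrac12\sigma^2_\theta(\psi)+C\|\psi\|_\infty^3\big)\big\}.\tag{12}$$
*Here $\sigma_\theta^2(\psi)=\lim_B B^{-1}\operatorname{Var}\sum_{i\le B}\psi^{(i)}\le C\|\psi\|_\infty^2$, computed under $\bar P_\theta$. Consequently, if $\|\psi\|_\infty\le1$, then for all $z>0$,*
$$P_\theta\Big(\Big|B^{-1}\sum_{i\le B}\psi^{(i)}-\bar E_\theta\psi\Big|\ge z\Big)\le Ce^{-cBz^2}.\tag{13}$$

*Proof.* By Hölder's inequality, (A2) holds with $V^a,\rho^a$ in place of $V,\rho$. Normalise $\|\psi\|_\infty=1$. On the space with norm $\sup|F|/V^a$, consider the operators $A_zF(x)=E_\theta^x[e^{z\psi}F(X_L)]$. They are analytic in $z$, and $\|A_z-A_0\|\le C|z|$ for $|z|\le1$.

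Fix $\rho_1\in(\rho^a,1)$. The resolvent of $A_0=Q_\theta^L$ is bounded, uniformly in $\theta$, on the set $\{w:|w|\ge\rho_1,\ |w-1|\ge(1-\rho_1)/2\}$. The same is then true of $A_z$ for $z$ in a disc that does not depend on $\theta$ or $\psi$. Contour integration gives
$$A_z^B=\omega(z)^B\Pi_z+O(\rho_1^B),$$
where $\omega$ and the rank one projection $\Pi_z$ are analytic and uniformly bounded, and $|\omega-1|<(1-\rho_1)/2$. Thus $\|A_z^B\|\le C|\omega(z)|^B$.

On a smaller disc, $\log\omega(z)$ is the uniform limit of $B^{-1}\log\pi_\theta(A_z^B1)$. Its first two derivatives at $0$ are therefore $\bar E_\theta\psi$ and $\sigma_\theta^2(\psi)$. Cauchy's estimates bound the second derivative and the Taylor remainder, which proves (12). Chernoff's bound gives (13). ∎

Fix $\tau_1\in(d,\tau)$, and from now on let $a=1-\tau_1/\tau$. Write $H_n=\sum_{k\le n}\nabla\log f_\theta^\epsilon(X_{k-1},X_k,Y_k^\epsilon)$. Integrals over $y_{1:n}$ are taken against the relevant dominating measure.

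**Lemma 6.**

*(a) The perturbed HMMs satisfy (A3), with constants free of $\epsilon$, and $E^x_\theta|H_n|^\tau\le Cn^{\tau/2}V(x)$.*

*(b) If the segment $[\theta,\theta']$ lies in $\Theta'$, then $\|\pi_\theta-\pi_{\theta'}\|\le C|\theta-\theta'|$. The stationary laws of an $L$-block under $\theta$ and $\theta'$ are within $C\sqrt L|\theta-\theta'|$ in total variation.*

*(c) Suppose that the $n^{-1/2}$-neighbourhood $D_n$ of a set $D$ lies in $\Theta'$. Then for every Borel set $A$,*
$$\int_A\sup_{\theta\in D}p_\theta^\epsilon\le Cn^{d/2}\int_{D_n}E_\theta\big[1_A(Y^\epsilon_{1:n})(1+|H_n|/\sqrt n)^{\tau_1}\big]d\theta.\tag{14}$$

*(d) The function $\theta\mapsto p_\theta^\epsilon(y_{1:n})$ is continuous for almost every $y_{1:n}$. For $u,u'$ in a fixed ball and $n$ large,*
$$|(p^\epsilon_{\theta^*+u/\sqrt n})^{1/\tau}-(p^\epsilon_{\theta^*+u'/\sqrt n})^{1/\tau}|\le\Xi_n|u-u'|^{1-d/\tau},\qquad\text{where }\int\Xi_n^\tau\le C.\tag{15}$$

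*Proof.* (a) By Scheffé's lemma, $g_\theta(\cdot|x)$ is continuous in $\theta$ as an element of $L^1(\nu)$. For $i=1,2$ and any set $A$, Hölder's inequality bounds $\int_A|\nabla\log g_\theta|^ig_\theta$ by $CV(x)(\int_Ag_\theta)^{1-i/\tau}$. By Vitali's theorem, $\nabla g_\theta$ and $|\nabla g_\theta|^2/g_\theta$ are then also continuous in $L^1$. The same argument applies to $q_\theta$, and to $f_\theta$ in $L^1(\pi(dx)\mu(x,dx')\nu(dy))$.

Since $\phi$ is bounded, (3) is continuously differentiable in $\theta$. It is positive on a set of $y$ that does not depend on $\theta$ or $x$, and we take this set as the observation space. Its score is a conditional expectation of the score of $g_\theta$, so Jensen's inequality gives (A3). Differentiating $\int f^\epsilon_\theta=1$ shows that $H_n$ is a martingale. Burkholder's inequality gives the moment bound.

(b) For $|F|\le1$,
$$\pi_\theta F-\pi_{\theta'}F=\sum_{j\ge0}\pi_{\theta'}(Q_\theta-Q_{\theta'})(Q_\theta^jF-\pi_\theta F).$$
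Write $q_\theta-q_{\theta'}$ as an integral of $\nabla q$ along the segment. Then (10), (A3) and the Cauchy–Schwarz inequality bound the $j$-th term by $C\rho^{j/2}|\theta-\theta'|$. For blocks started from a common law, integrate the bound on $E|H_L|$ from (a) along the segment.

(c) Let $F_\theta$ be the density of the complete data $(X_{0:n},Y^\epsilon_{1:n})$, so that $\nabla\log F_\theta=H_n$. Apply the embedding $W^{1,\tau_1}\subset L^\infty$ to $F_\theta^{1/\tau_1}$ on balls of radius $n^{-1/2}$. This gives
$$\sup_DF_\theta\le Cn^{d/2}\int_{D_n}F_\theta\,(1+|H_n|/\sqrt n)^{\tau_1}d\theta.$$
Now integrate over the hidden states and over $A$.

(d) Morrey's inequality bounds the $(1-d/\tau)$-Hölder seminorm of $u\mapsto F_{\theta^*+u/\sqrt n}^{1/\tau}$ by $C(\int F\,|H_n/\sqrt n|^\tau du)^{1/\tau}$. Minkowski's inequality in the hidden states, together with (a), gives (15). The same argument on arbitrary balls in $\Theta'$ gives the continuity. ∎

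Let $\ell=f^\epsilon_\theta/f$, evaluated at $(X_0,X_1,Y_1)$, and let $\delta=|\vartheta-\vartheta^*|$. Write $\log_+=\max(\log,0)$.

**Lemma 7.** *We have $\bar E[s_1|X_0]=0$. As $\delta\to0$,*
$$\|\sqrt\ell-1-\tfrac12(\vartheta-\vartheta^*)^Ts_1\|_2=o(\delta).\tag{16}$$
*Under (A4), we also have $\bar E\log_+(1/(64\ell))=o(\delta^2)$.*

*Proof. Dependence on $\theta$.* By the proof of Lemma 6(a), the functions $f_\theta$, $\nabla f_\theta$ and $|\nabla f_\theta|^2/f_\theta$ converge in $L^1$ as $\theta\to\theta^*$. When $\nu$ is Lebesgue measure, their convolutions with $\phi_\epsilon$ have the same limits as $(\theta,\epsilon)\to(\theta^*,0)$. Also
$$|\nabla f^\epsilon_\theta|^2/f^\epsilon_\theta\le\phi_\epsilon*(|\nabla f_\theta|^2/f_\theta).$$
Dominated convergence, with $L^1$-convergent majorants, gives $\nabla\sqrt{f_\theta^\epsilon}\to\frac12h_1\sqrt f$ in $L^2$. Integrating along a segment,
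$$\sqrt{f_\theta^\epsilon}-\sqrt{f^\epsilon_{\theta^*}}=\tfrac12(\theta-\theta^*)^Th_1\sqrt f+o(|\theta-\theta^*|)\quad\text{in }L^2.$$

*Dependence on $\epsilon$.* Work with the measure $\pi(dx)dy$ and put $\xi=g^{1/4}$. By (A4), $\nabla_y^2(\xi^2)\in L^2$ and $\nabla_y\xi\in L^4$. Let $\xi_1=\xi(y+\epsilon Z_1|x)$ and $\xi_2=\xi(y+\epsilon Z_2|x)$, and let $E_Z$ average over $Z_1,Z_2$. Since $g^\epsilon=E_Z\xi_1^4$,
$$\sqrt{g^\epsilon}-\sqrt g=(E_Z\xi_1^2-\xi^2)+\frac{E_Z[(\xi_1-\xi_2)^2(\xi_1+\xi_2)^2]}{2(\sqrt{g^\epsilon}+E_Z\xi_1^2)}.$$
By Taylor's formula and the continuity of translations in $L^2$, the first term divided by $\epsilon^2$ tends to $\frac\kappa2\operatorname{tr}\nabla_y^2(\xi^2)$ in $L^2$.

Similarly, $(\xi_1-\xi_2)/\epsilon\to\nabla_y\xi^T(Z_1-Z_2)$ and $\xi_1+\xi_2\to2\xi$ in $L^4$. So the second term divided by $\epsilon^2$ tends to $2\kappa|\nabla_y\xi|^2$ locally in measure. By Cauchy–Schwarz, the square of this quotient is at most $4\epsilon^{-4}E_Z(\xi_1-\xi_2)^4$, which converges in $L^1$. The convergence therefore holds in $L^2$.

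The two limits sum to $\frac12t_1\sqrt g$, and (16) follows. Since $\bar E[\ell|X_0]=1$, (16) also gives $\bar E[s_1|X_0]=0$.

*The lower tail.* By (A4), both $|\log(q/q_\theta)|$ and $|\log(g/g_\theta)|$ are at most $\delta\Gamma$. Moreover
$$\bar E(\delta\Gamma-\log4)_+=o(\delta^2),\qquad\bar E(\delta\Gamma-\log4)_+^2=O(\delta^2).$$
It thus suffices to prove that $\bar E\log_+(g/(16g_\theta^\epsilon))=o(\delta^2)$.

Let $\epsilon_j=2^{-j}\epsilon$, and let $E_j$ be the event that $j$ is the first index with $g^{\epsilon_j}\ge g/4$ at $(X_1,Y_1)$. By (16), $\bar P(g^{\epsilon'}<g/4)=o(\epsilon'^4)$. So the $E_j$ exhaust the space up to a null set, and $\bar P(E_j)\le16^{-j}o(\epsilon^4)$ uniformly in $j\ge1$.

Since $\phi$ is radially non-increasing, $g_\theta^{\epsilon_j}\le2^{mj}g_\theta^\epsilon$. Hence on $E_j$,
$$\log_+\frac g{16g_\theta^\epsilon}\le mj\log2+\Lambda_j,\qquad\text{where }\Lambda_j=\log_+\frac{g^{\epsilon_j}}{4g_\theta^{\epsilon_j}}.\tag{17}$$
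For $i=1,2$, the function $(u,v)\mapsto u\log_+^i(u/4v)$ is convex and homogeneous, so convolution decreases its integral. As $g\le4g^{\epsilon_j}$ on $E_j$, this gives
$$\bar E[\Lambda_j^i;E_j]\le4\bar E(\delta\Gamma-\log4)_+^i.$$
Use $i=1$ for $j=0$, and $i=2$ with Cauchy–Schwarz for $j\ge1$. Summing (17) over $j$ then gives $o(\delta^2)+o(\epsilon^4)+o(\epsilon^2)O(\delta)=o(\delta^2)$.

*Proof of Remark 4.* Put $d(\epsilon)=\|\sqrt{g^\epsilon/g}-1\|_2^2$. Under the hypothesis of the remark, Minkowski's inequality gives $d(\epsilon)\le C\epsilon^{2s}$. Also $\bar P(g^{\epsilon_j}<g/4)\le4d(\epsilon_j)$. Combine (17) at $\theta=\theta^*$ with the inequality $x-1-\log x\le C(\sqrt x-1)^2+\log_+(1/(16x))$. This gives $\mathcal K(\epsilon)\le C\sum_jd(\epsilon_j)\le C\epsilon^{2s}$. ∎

Now fix $L$ and augment the observations $Y_{1:n}$ by the states $X_0,X_L,\dots,X_{BL}$ and $X_{BL+1:n}$. Let $R_n^+(\vartheta)$ be the likelihood ratio of $\vartheta$ against $\vartheta^*$ for these augmented data, and put
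$$M_n=n^{-1/2}\Big(\sum_{i\le B}U_L^{(i)}+\sum_{k=BL+1}^ns_k\Big).$$
For the first $d$ coordinates of $U_L$ we use the version $E^x[\sum_{k\le L}h_k|Y_{1:L},X_L]$, which is defined for every $x$. Under $P$, the first $d$ coordinates of $M_n$ are then the conditional expectation of $n^{-1/2}\sum h_k$ given the augmented data.

**Lemma 8.** *We have $M_n\Rightarrow N(0,\mathcal I_L)$. Let $\vartheta_n=\vartheta^*+\delta_nw_n$ with $w_n\to w$. Suppose either that $\delta_n=n^{-1/2}$, or that (A4) holds, $\delta_n\to0$ and $n\delta_n^2\to\infty$. Then*
$$\log R_n^+(\vartheta_n)=\sqrt n\delta_nw^TM_n-\tfrac12n\delta_n^2w^T\mathcal I_Lw+o_P(n\delta_n^2).\tag{18}$$
*Under (A4), for fixed $\vartheta$ near $\vartheta^*$, $n^{-1}\log R_n^+(\vartheta)$ converges almost surely to a constant of the form $-\frac12(\vartheta-\vartheta^*)^T\mathcal I_L(\vartheta-\vartheta^*)+o(\delta^2)$.*

*Proof.* By the transfer principle we may work under $\bar P$. The $U_L^{(i)}$ are stationary ergodic martingale differences, which gives the first claim.

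Let $\ell_k$ be the one-step ratio at time $k$, and put $A_k=\sqrt{\ell_1\cdots\ell_k}$. Then
$$A_k-A_{k-1}=(\sqrt{\ell_k}-1)+(A_{k-1}-1)(\sqrt{\ell_k}-1).$$
The variable $\bar E[(\sqrt{\ell_k}-1)^2|X_{k-1}]$ is at most 2 and tends to 0 in probability. By induction, $(A_{k-1}-1)^2/\delta^2$ is uniformly integrable as $\delta\to0$. So the last product is $o(\delta)$ in $L^2$, and
$$A_L=1+\tfrac12(\vartheta-\vartheta^*)^TS_L+o(\delta)\quad\text{in }L^2.\tag{19}$$

The likelihood ratio of one augmented block is $\ell^+=\bar E[A_L^2|X_0,Y_{1:L},X_L]$. Put $W=\sqrt{\ell^+}-1$. The map $A\mapsto\bar E[A^2|X_0,Y_{1:L},X_L]^{1/2}$ is 1-Lipschitz in $L^2$. Approximating $S_L$ in (19) by bounded variables and expanding the square root, we obtain
$$W=\tfrac12(\vartheta-\vartheta^*)^TU_L+o(\delta)\quad\text{in }L^2.\tag{20}$$

Write $\log\ell^+=2W-W^2+e$. Then
$$|e|\le CW^2\min(|W|,1)+\log_+(1/(64^L\ell^+)).$$
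By (20), the first term on the right has mean $o(\delta^2)$. Under (A4) so does the second, by Lemma 7 and Jensen's inequality. If instead $\delta_n=n^{-1/2}$, then (20) gives $B\,\bar P(|W|>\frac12)\to0$. In that case the second term vanishes on all blocks with probability tending to one.

Since $\bar E[\ell^+|X_0]=1$, we have $2\bar E[W|X_0]=-\bar E[W^2|X_0]$. Therefore
$$\log\ell^+=2(W-\bar E[W|X_0])-\bar E[W^2|X_0]-W^2+e.$$
Sum this over the blocks. By (20) and orthogonality, the first terms sum to $\delta_nw_n^T\sum_iU_L^{(i)}+o_P(\sqrt n\delta_n)$. By (20) and the ergodic theorem, the second and third terms each sum to $-\frac14n\delta_n^2w^T\mathcal I_Lw+o_P(n\delta_n^2)$. The fewer than $L$ remaining time steps contribute $o_P(1)$. This proves (18).

For fixed $\vartheta$, apply the ergodic theorem with $\bar E\log\ell^+=-2\bar EW^2+o(\delta^2)$. The remaining time steps contribute $o(n)$ almost surely, because $\log\ell$ is integrable. ∎

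## Appendix B: Proofs of Lemmas 1, 2, 3 and 4

*Proof of Lemma 1.* By the Markov property, $U_{n+n'}$ is a conditional expectation of the sum of $U_n$ and a shifted copy of $U_{n'}$. These two variables are orthogonal. So $n\,w^T\mathcal I_nw$ is subadditive for each $w$, and $\mathcal I_n$ converges. It remains to prove the first assertion.

For random elements $\xi,\xi',\xi''$ define
$$\beta(\xi;\xi'|\xi'')=\bar E\|\bar P(\xi\in\cdot|\xi',\xi'')-\bar P(\xi\in\cdot|\xi'')\|.$$
This quantity is symmetric in $\xi$ and $\xi'$, and it does not increase when either is replaced by a function of itself. By the triangle inequality,
$$\beta(\xi;\xi'|\xi'',\xi''')\le2\beta(\xi;(\xi',\xi''')|\xi'').\tag{21}$$

We use the following result of van Handel (2009, Theorem 5.2 and its corollaries). *If the hidden chain is aperiodic and positive Harris recurrent and $g>0$, then the filters started from any two initial laws merge in total variation, almost surely under any initial law.* Apply it to the laws $Q(x,\cdot)$ and $\pi$ for $X_1$, and integrate over $x\sim\pi$. This gives
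$$\beta_k:=\beta(X_k;X_0|Y_{1:k})\to0.$$

Let $n>2k$. By the Markov property and stationarity,
$$\beta(X_0;(X_{k:n},Y_{k+1:n})|Y_{1:k})=\beta(X_n;(X_{0:n-k},Y_{1:n-k})|Y_{n-k+1:n})=\beta_k .$$
By (21), each of $\beta(X_{k:n-k};X_0|Y_{1:n})$ and $\beta(X_{k:n-k};X_n|X_0,Y_{1:n})$ is at most $2\beta_k$. Hence
$$\beta(X_{k:n-k};(X_0,X_n)|Y_{1:n})\le4\beta_k.$$

Put $S'=s_{k+1}+\dots+s_{n-k}$. The truncation $S'1\{|S'|\le K\sqrt n\}$ is a bounded function of $(X_{k:n-k},Y_{1:n})$. Therefore
$$\|U_n-\bar E[S_n|Y_{1:n}]\|_2\le C\sqrt k+2\|S'1\{|S'|>K\sqrt n\}\|_2+CK\sqrt{n\beta_k}.$$
The family $|S_n|^2/n$ is uniformly integrable. To see this, split $s_k$ into a bounded martingale difference and one of small variance, and bound the fourth moment of the bounded part. Now divide the last display by $\sqrt n$, and let $n$, $k$ and $K$ tend to infinity in that order. ∎

Lemma 1 allows us to approximate the augmented score by a statistic of the observations alone.

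**Lemma 9.** *For each $\eta\in(0,1)$ there are $L$ and a smooth, compactly supported, vector-valued function $\psi$ on $\mathbb R^{mL}$ such that $\|\mathcal I_L-\mathcal I\|\le\eta$ and the following hold.*

*(a) Put $T_n^\epsilon=n^{-1/2}\sum_{i\le B}\big(\psi(Y^\epsilon_{1:L})^{(i)}-\bar E\psi(Y_{1:L}^\epsilon)\big)$. Then $\limsup_n\|T_n^0-M_n\|_2\le2\eta$, and $\sup_n\|T_n^\epsilon-T_n^0\|_2\to0$ as $\epsilon\to0$.*

*(b) Let $\psi_\vartheta=\bar E_\theta\psi(Y^\epsilon_{1:L})$, and let $\Sigma_\vartheta$ be the asymptotic covariance, per block, of the corresponding block sums. For $\vartheta$ close enough to $\vartheta^*$,*
$$|\psi_\vartheta-\psi_{\vartheta^*}-L\mathcal I(\vartheta-\vartheta^*)|\le C_0\eta L|\vartheta-\vartheta^*|,\qquad\|\Sigma_\vartheta-L\mathcal I\|\le C_0\eta L,$$
*where $C_0$ does not depend on $\eta$.*

*Proof.* Truncate and then smooth $\bar E[S_L|Y_{1:L}]$. By Lemma 1 and uniform integrability, there is $K=K(\eta)$ such that for every large $L$ we can find $\psi$ with
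$$\|\psi-U_L\|_2\le\eta\sqrt L,\qquad\|\psi\|_\infty\le K\sqrt L.$$

(a) Let $\xi=\psi-\bar E\psi-U_L$. The $U_L^{(i)}$ are martingale differences, so for $j\ge1$ the covariance of $\xi^{(1)}$ with $\xi^{(1+j)}$ equals its covariance with $\psi^{(1+j)}$. Use Cauchy–Schwarz for $j=0,1$ and (11) for $j\ge2$. For large $L$ this gives
$$\Big\|\sum_{i\le B}\xi^{(i)}\Big\|_2^2\le BL(3\eta^2+C\eta K\rho^{L/2})\le4\eta^2n.$$
The second claim follows from (11), applied to the block function $\psi(Y^\epsilon_{1:L})-\psi(Y_{1:L})$. This function is bounded and tends to 0 in $L^2$.

(b) By (a), $\|\Sigma_{\vartheta^*}-L\mathcal I\|\le C\eta L$. Each term of the covariance series for $\Sigma_\vartheta$ is continuous at $\vartheta^*$ by Lemma 6(b), and (11) dominates the series. This proves the second bound.

If the chain with parameter $\vartheta$ is started from $\pi$, then by (19) the mean of $\psi$ is
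$$\psi_{\vartheta^*}+\bar E[\psi S_L^T](\vartheta-\vartheta^*)+o(|\vartheta-\vartheta^*|).$$
Here $\bar E[\psi S_L^T]=\bar E[\psi U_L^T]=L\mathcal I+O(\eta L)$. By Lemma 6(b), starting from $\pi_\theta$ instead changes the mean by at most $CK\sqrt L|\theta-\theta^*|$. For large $L$ this is at most $\eta L|\theta-\theta^*|$. ∎

**Lemma 10.** *Assume (A1) and that $I$ is invertible. There are $L$, a bounded vector-valued function $\chi$ on $\mathbb R^{mL}$, and $c_0>0$ with the following property. For all $\theta$ in a neighbourhood of $\Theta$ and all small $\epsilon\ge0$, the means $\chi_\theta^\epsilon=\bar E_\theta\chi(Y^\epsilon_{1:L})$ satisfy*
$$|\chi_\theta^\epsilon-\chi^\epsilon_{\theta^*}|\ge c_0|\theta-\theta^*|,\qquad|\chi_\theta^\epsilon-\chi_\theta^0|\le C\epsilon^2.$$

*Proof.* First let $\epsilon=0$. Lemma 9(b), with $s_k=h_k$ and $\eta$ small, gives the lower bound near $\theta^*$. For any other $\theta\in\Theta$, (A1) provides a smooth compactly supported function of finitely many observations whose means under $\theta$ and $\theta^*$ differ. By Lemma 6(b), the difference stays away from zero on a neighbourhood of $\theta$. By compactness, finitely many such functions suffice, and we collect them in the vector $\chi$.

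This $\chi$ has bounded second derivatives and the $Z_k$ are centred. So $E_Z\chi(\cdot+\epsilon Z_{1:L})-\chi$ is uniformly $O(\epsilon^2)$, which proves the second bound. With Lemma 6(b), it also shows that $\chi^\epsilon_\theta-\chi^\epsilon_{\theta^*}$ differs from its value at $\epsilon=0$ by at most $C\epsilon^2|\theta-\theta^*|$. ∎

*Proof of Lemma 2.* By enlarging $C$ we may assume that $n$ and $nr^2$ are large. Let $A$ be the event that the block average of $\chi$, computed from the data, is within $c_0r/8$ of its stationary mean. By (13), $P(A^c)\le Ce^{-cnr^2}$.

Let $P_\theta(A)$ denote the probability of the same set under the model at $\theta$. We use the perturbed model in (N) and (S), and the unperturbed model in (L). Suppose that $|\theta-\theta^*|\ge r/2$ and that $C_1$ is large. By Lemma 10, the model mean of $\chi$ is then at distance at least $c_0|\theta-\theta^*|/2$ from the mean for the data. So (13) gives
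$$P_\theta(A)\le Ce^{-cn|\theta-\theta^*|^2}.$$

Let $D=\{\theta\in\Theta:|\theta-\theta^*|\ge r\}$. In (N) and (S), (14) and Hölder's inequality give
$$E[1_A\sup_DR_n]\le Cn^{d/2}\int_{D_n}P_\theta(A)^a\,d\theta\le Ce^{-cnr^2}.\tag{22}$$
Markov's inequality now yields (5), with a smaller $c$.

In (L), the gradient $\nabla\varrho_\theta$ is a weighted average of $\nabla\log g_\theta(y'|x)-\nabla\log g_\theta(y|x)$ over $y'\in B_y^\epsilon$. So (A5) gives $|\varrho_\theta|+|\nabla\varrho_\theta|\le C\epsilon$. By Lemma 6(b), $|\bar E_\theta\varrho_\theta-\bar E\varrho_{\theta^*}|\le C\epsilon|\theta-\theta^*|$. Then (12), with $L=1$, gives
$$E_\theta e^{2\Psi_n(\theta)/a}\le C\exp\{Cn\epsilon|\theta-\theta^*|+Cn\epsilon^2\}.$$
Repeat the proof of (14) with $F_\theta e^{\Psi_n(\theta)}$ in place of $F_\theta$, and apply Hölder's inequality. We obtain
$$E[1_A\sup_DR_n]\le Cn^{d/2}(1+\sqrt n\epsilon)^{\tau_1}\int_{D_n}P_\theta(A)^{a/2}\big(E_\theta e^{2\Psi_n(\theta)/a}\big)^{a/2}d\theta.$$
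If $r\ge C_1\epsilon$ with $C_1$ large, this is again at most $Ce^{-cnr^2}$. ∎

*Proof of Lemma 3.* We use the following fact.

(∗) *Suppose that $\xi_n$ is uniformly integrable, $\xi_n'$ is $\mathcal H_n$-measurable, and $\xi_n-\xi_n'\to0$ in probability. Then $E[\xi_n|\mathcal H_n]-\xi_n'\to0$ in probability.*

This holds because $\limsup_nE|\xi_n-\xi_n'1\{|\xi'_n|\le K\}|\to0$ as $K\to\infty$, and conditional expectation is a contraction in $L^1$.

Fix $u$. In (S), let $w=(u,v)$ and $\vartheta_n=(\theta^*+u/\sqrt n,\epsilon_n^2)$. In (N), let $w=u$ and $\vartheta_n=\theta^*+u/\sqrt n$. In both settings, $R_n(\theta^*+u/\sqrt n)$ is the conditional expectation of $R_n^+(\vartheta_n)$ given the data, whatever the block length.

Apply Lemmas 8 and 9(a) and the transfer principle with $\eta=1/j$. Then let $j=j_n\to\infty$ slowly enough. Along this diagonal sequence,
$$M_n\Rightarrow N(0,\mathcal I),\qquad T_n^0-M_n=o_P(1),\qquad T_n^{\epsilon_n}-M_n=o_P(1),$$
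$$\log R_n^+(\vartheta_n)=w^TM_n-\tfrac12w^T\mathcal Iw+o_P(1).$$
We may arrange that the last relation holds both for the given $u$ and for $u=0$.

The variables $R_n^+(\vartheta_n)$ have mean one, and so does their lognormal limit. They are therefore uniformly integrable. The statistic $T_n^0$ in (S), or $T_n^{\epsilon_n}$ in (N), is a function of the data. So (∗) gives
$$\log R_n(\theta^*+u/\sqrt n)=w^TM_n-\tfrac12w^T\mathcal Iw+o_P(1).\tag{23}$$

The first $d$ coordinates of $M_n$ are bounded in $L^2(P)$ by Lemma 6(a), and their conditional expectation given $Y_{1:n}$ is $\Delta_n$. By (∗) again, they equal $\Delta_n+o_P(1)$. Thus $\Delta_n\Rightarrow N(0,I)$. Taking $u=0$ in (23) shows that $\log R_n(\theta^*)=O_P(1)$, and subtracting the two cases gives (6) for fixed $u$.

Finally, divide (15) by the $\tau$-th root of the density of the data. This shows that $u\mapsto R_n(\theta^*+u/\sqrt n)^{1/\tau}$ has a Hölder constant on each ball that is bounded in probability. Its approximation from (6) has the same property, and is bounded away from zero in probability. Hence (6) holds uniformly on balls. ∎

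*Proof of Lemma 4.* Put $\delta=\epsilon^2$. Let $\lambda>0$ be the least eigenvalue of $I$, and put $\zeta=\lambda\gamma^2/32$. In proving (7) we may assume that $n\delta^2$ is large.

*Reduction to a bounded region.* Choose $K\ge C_1$ with $cK^2\ge\Phi(b)+\zeta$, where $c$ is the constant in (5). Lemma 2 disposes of the region $|\theta-\theta^*|\ge K\delta$. It remains to treat
$$D=\{\theta^*+\delta u:|u|\le K,\ |u-b|\ge\gamma\}.$$
On $D_n$ we have $|u|\le K+1$ and $|u-b|\ge\gamma/2$. Hence $\Phi(u)\ge\Phi(b)+4\zeta$ there.

*The test.* Take $L$ and $\psi$ from Lemma 9. The accuracy $\eta$ and an integer $N$ will be chosen below. Cut $\{1,\dots,n\}$ into $N$ consecutive segments, each containing $B'=\lfloor n/(NL)\rfloor$ blocks, and attach the leftover times to the last segment. Let $\bar\psi_j$ be the average of $\psi$ over the $B'$ blocks of segment $j$, and put
$$A_j=\{|\bar\psi_j-\psi_{\vartheta^*}|\le\eta L\delta\},\qquad A=A_1\cap\dots\cap A_N.$$
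By (13), which applies to every segment because $\sup_k\pi_0Q^kV<\infty$, we have $P(A^c)\le Ce^{-cn\delta^2}$.

Now consider the perturbed model at $\theta=\theta^*+\delta u\in D_n$. Put $w=(u,1)$, so that $\vartheta-\vartheta^*=\delta w$. We have
$$1_{A_j}\le\exp\{B'\delta(|w|\eta L\delta-w^T(\bar\psi_j-\psi_{\vartheta^*}))\}.$$
Apply (12) to the block function $-\delta w^T(\psi-\psi_{\vartheta^*})$. By Lemma 9(b), the total exponent per block is
$$|w|\eta L\delta^2-\delta w^T(\psi_\vartheta-\psi_{\vartheta^*})+\tfrac12\delta^2w^T\Sigma_\vartheta w+O(\delta^3)\le-L\delta^2(\Phi(u)-C_2\eta)$$
for small $\delta$. Here $C_2$ depends on $K$ but not on $\eta$ or $N$. Choose $\eta$ and $N$ so that
$$(1-1/N)(\Phi(b)+4\zeta-C_2\eta)\ge\Phi(b)+3\zeta,$$
and put $\varsigma=\exp\{-B'L\delta^2(\Phi(b)+4\zeta-C_2\eta)\}$. For a segment started at $x$, and for $a'\in\{a,1\}$, we have shown that
$$E_\theta^x[1_{A_j}V(X_{B'L})^{a'}]\le C\varsigma V(x)^{a'}.\tag{24}$$

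*The supremum over $\theta$.* Applying Hölder's inequality directly in (14) would lose a fixed fraction of the exponent. We therefore apply it on one segment only. Let $H^{(j)}$ be the part of $H_n$ from segment $j$. Then
$$1_A(1+|H_n|/\sqrt n)^{\tau_1}\le N^{\tau_1}\sum_{j=1}^N(1+|H^{(j)}|/\sqrt n)^{\tau_1}\prod_{i\ne j}1_{A_i}.$$
In the $j$-th term, take conditional expectations one segment at a time, starting from the last.

- For the segments after $j$, use (24) with $a'=a$.
- For segment $j$, with final state $X'$, Hölder's inequality and Lemma 6(a) give $E_\theta^x[(1+|H^{(j)}|/\sqrt n)^{\tau_1}V(X')^a]\le CV(x)$.
- For the segments before $j$, use (24) with $a'=1$.

The expectation of each term is thus at most $C\varsigma^{N-1}$. By (14),
$$E[1_A\sup_DR_n]\le C(\sqrt n\delta)^d\,e^{-n\delta^2(\Phi(b)+3\zeta)}.$$
Markov's inequality now gives (7).

*The lower bound.* Let $w=(b,1)$, and choose a block length $L$ with $\frac12w^T\mathcal I_Lw\le\Phi(b)+\zeta/4$. The ratio $R_n(\theta^*+\delta b)$ is a conditional expectation of $R_n^+(\vartheta^*+\delta w)$.

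If $\delta\to0$ and $n\delta^2\to\infty$, then (18) and (9) give
$$\log R_n(\theta^*+\delta b)\ge-n\delta^2\big(\Phi(b)+\zeta/4+o_P(1)\big).$$
For small fixed $\delta$, use the last part of Lemma 8 and (9) with $z=2\log n$. Together with the Borel–Cantelli lemma they give
$$\liminf_nn^{-1}\log R_n(\theta^*+\delta b)\ge-\delta^2(\Phi(b)+\zeta/2)\quad\text{almost surely.}$$
This proves the remaining assertions. ∎
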